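\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\B{\mathbb B}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\pa{\partial}
\def\D{\Delta}
\def\G{\Gamma}
\def\M{\mathcal M}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Exa}[Thm]{Example}

\begin{document}

\title[]{Boundary rigidity from a single point for maps into strongly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The boundary Schwarz lemma of {\sc Burns} and {\sc Krantz} \cite{BK94} recognizes the identity map from its behaviour at one point:

\medskip
{\em A holomorphic self-map of a smoothly bounded strongly pseudoconvex domain that differs from the identity by $o(|Z-p|^3)$ at a boundary point $p$ is the identity.}
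\medskip

After work of {\sc Huang} \cite{H95} and {\sc Zimmer} \cite{Zi22} on convex domains, {\sc Lou-Qiao-Wang-Zhong} \cite{LQWZ26} have recently proved this for all smoothly bounded domains, by iterating the map. In another direction, {\sc Baracco-Zaitsev-Zampieri} \cite{BZZ06} discovered that in several variables the phenomenon is local: it holds for germs of maps between strongly pseudoconvex wedges.

All these results compare a map with the identity, so source and target have the same dimension. The latter is also the case in the study of boundary jets by {\sc Bracci-Zaitsev} \cite{BrZ08}. Rigidity theorems for different dimensions, such as those of {\sc Forstneri\v c} \cite{Fo89} and {\sc Mir-Zaitsev} \cite{MZ21}, start from a much stronger assumption. There the map is smooth on an open piece of the boundary and sends that piece into the boundary of the target.

The purpose of this paper is to show that, for real-analytic boundaries, this stronger assumption follows from a condition on a finite jet at a single point. No map to compare with is given in advance, and the dimensions are arbitrary. The source can be either side of a minimal hypersurface, or a wedge with minimal edge whose cone contains a value of the Levi form. We call such sets {\em admissible wedges} (see \S\ref{preli}). We prove:

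\begin{Thm}\label{main}
Let $M\subset\C^N$, $N\ge2$, be a real-analytic generic submanifold, minimal at $p$, and $W$ an admissible wedge with edge $M$ at $p$. Let $D\subset\C^{N'}$, $N'\ge2$, be a bounded strongly pseudoconvex domain with real-analytic boundary. Then there is an integer $m$ with the following property. Let $f$ be a germ at $p$ of a holomorphic map from $W$ to $\overline D$. Suppose that, for some holomorphic polynomial map $P$,
\begin{align}
f(Z)-P(Z)&=o(|Z-p|^m) &&\text{as $Z\to p$ nontangentially in $W$,}\label{jet}\\
{\rm dist}(P(Z),\pa D)&=o(|Z-p|^m) &&\text{as $Z\to p$ in $M$.}\label{contact}
\end{align}
Then $f$ extends holomorphically to a neighborhood of $p$ and sends $M$ into $\pa D$. Moreover, $f$ is uniquely determined by $P$.
\end{Thm}

The integer $m$ depends neither on $f$, nor on the size of its domain of definition, nor on the point $P(p)$. Nothing is assumed about $f$ at the other points of $M$. For balls the hypothesis can be expressed through $|f|$ alone, in terms of the quotient in {\sc Julia}'s lemma.

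\begin{Cor}\label{balls}
For $N,N'\ge2$ there is an integer $m$ with the following property. Let $f$ be a germ at $p\in\pa\B^N$ of a holomorphic map from $\B^N$ to $\B^{N'}$. If
$$\frac{1-|f(Z)|^2}{1-|Z|^2}=T(Z,\bar Z)+o(|Z-p|^m)$$
for a polynomial $T$ as $Z\to p$ nontangentially, then $f$ is the germ of a rational proper map $\B^N\to\B^{N'}$.
\end{Cor}

Conversely, rational proper maps have such expansions of every order \cite{CS90}. In one variable, conditions of this kind belong to the higher order Carath\'eodory-Julia theory \cite{BoK06}, and they imply no rigidity. Another consequence is a unique continuation principle for the distance to the boundary.

\begin{Cor}\label{global}
Let $\Omega\subset\C^N$, $N\ge2$, be a bounded domain with connected real-analytic boundary, $D$ be as in Theorem~{\rm\ref{main}}, and $f\colon\Omega\to D$ be holomorphic and smooth up to the boundary. If the function ${\rm dist}(f,\pa D)$ on $\pa\Omega$ vanishes to infinite order at one point, then $f$ is proper and extends holomorphically past $\overline\Omega$.
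\end{Cor}

Iteration is not available here. Neither is the method of \cite{BZZ06}, since maps into higher dimensions do not preserve stationary discs. We use instead a family of small attached discs, on which the positivity argument of \cite{BZZ06} holds up to an error. The error on one disc is controlled by the neighboring discs. This forces a decay that no nonzero bounded holomorphic function can have, and proves rigidity relative to any given CR map (Theorem~\ref{model}). An algebraic argument then produces the CR map.

Unlike the exponent $3$ above, our $m$ is not explicit. The examples in \S\ref{preli} show that it must grow with $N'$, and that real-analyticity and the assumption $N\ge2$ are needed. Theorem~\ref{corner} below allows the target to have corners as well.

\section{Preliminaries and generalizations}\label{preli}

We refer to \cite{BER99} for the basic notions. Let $M\subset\C^N$ be a real-analytic generic submanifold of codimension $d\ge1$, with an $\R^d$-valued defining function $\rho$ near $p$. It is {\em minimal} at $p$ if it contains no submanifold through $p$ of smaller dimension and the same CR dimension. For $d=1$ this means that $M$ contains no complex hypersurface through $p$.

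A {\em wedge with edge $M$ at $p$} is the germ at $p$ of a set $W=\{\rho\in\G\}$, where $\G\subset\R^d\setminus\{0\}$ is an open convex cone. Through $d\rho(p)$ we regard $\G$ as a cone in the normal space $\C^N/T_pM$. A closed cone with vertex $p$ is {\em proper} in $W$ if its nonzero vectors project into $\G$. A limit is {\em nontangential} if it is taken in every proper cone.

Choose coordinates $Z=(z,w)\in\C^n\times\C^d$ vanishing at $p$ such that
\begin{equation}\label{form}
M=\{\Im w=h(z,\bar z,\Re w)\},\qquad h(0)=0,\quad dh(0)=0.
\end{equation}
The normal space is then identified with $\R^d$ through $\Im w$, and the Levi form is $L_p(v,v)=\sum h_{z_j\bar z_k}(0)v_j\bar v_k$. We call $W$ {\em admissible} if
$$d=1\qquad\text{or}\qquad L_p(v,v)\in\G\ \text{ for some } v\in\C^n.$$
The second condition is one of the two that define strongly pseudoconvex wedges in \cite{BZZ06}. We do not need the other one. From now on $M$ is minimal at $p=0$, $W$ is admissible, and the coordinates are those specified in \S\ref{discs}.

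Write $M$ also as $w=q(z,\bar z,\bar w)$ with $q$ holomorphic. Its complexification $\M$ consists of the pairs $(Z,\Xi)$, $\Xi=(\chi,\tau)$, with $w=q(z,\Xi)$, or equivalently $\tau=\bar q(\chi,Z)$. Both $(Z,\chi)$ and $(z,\Xi)$ are coordinates on $\M$.

Let $F$ be a holomorphic germ at $0$ sending $M$ into a real-analytic hypersurface $\{\rho'(Z',\bar Z')=0\}$. The conormal of this hypersurface along $F$ is the row vector
\begin{equation}\label{b}
b(Z,\chi):=\rho'_{Z'}\big(F(Z),\bar F(\chi,\bar q(\chi,Z))\big)=\sum_\alpha b_\alpha(Z)\chi^\alpha .
\end{equation}
Let $\ell(F)$ be the least $\ell\ge1$ such that the $b_\beta$ with $|\beta|\le\ell$ generate all the $b_\alpha$ over $\C[[Z]]$. It is finite because this ring is Noetherian. It is unchanged when $F$ and $\rho'$ are transported by a biholomorphism of the target. Formal series are faithfully flat over convergent ones, so for $\ell=\ell(F)$
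\begin{equation}\label{dominate}
b(Z,\chi)=\sum_{|\beta|\le\ell}e_\beta(Z,\chi)\,b_\beta(Z)
\end{equation}
with scalar functions $e_\beta$ holomorphic near $0$.

The following is the Burns-Krantz theorem with the identity replaced by an arbitrary CR map. No nondegeneracy of that map is required.

\begin{Thm}\label{model}
There is an integer $C_0$, depending only on the germs $M$ and $W$, with the following property. Let $D\subset\C^{N'}$, $N'\ge2$, be any smoothly bounded strongly pseudoconvex domain. Let $F$ be a holomorphic germ at $p$ sending $M$ into $\pa D$, and assume that $\pa D$ is real-analytic near $F(p)$. If a germ $f$ of a holomorphic map from $W$ to $\overline D$ satisfies
$$f(Z)=F(Z)+o\big(|Z-p|^{C_0\ell(F)}\big)$$
nontangentially, then $f\equiv F$.
\end{Thm}

Now let $\rho'_1,\ldots,\rho'_{d'}$ be real-analytic strictly plurisubharmonic functions near $p'\in\C^{N'}$, vanishing at $p'$ with nonzero differentials. For a sufficiently small neighborhood $U'$ of $p'$ put
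$$V:=U'\cap\{\rho'_1<0,\ldots,\rho'_{d'}<0\},\qquad M':=\{\rho'_1=\cdots=\rho'_{d'}=0\}.$$

\begin{Thm}\label{corner}
There is an integer $m$ with the following property. Let $f$ be a germ of a holomorphic map from $W$ to $\overline V$ satisfying \eqref{jet}, where $P(p)=p'$ and each $\rho'_i\circ P$ is $o(|Z-p|^m)$ on $M$. Then $f$ extends holomorphically to a neighborhood of $p$, sends $M$ into $M'$, and is uniquely determined by $P$.
\end{Thm}

\begin{Exa}
Let $f\colon\B^2\to\B^k$ have the components $\binom kj^{1/2}z^jw^{k-j}$, $0\le j<k$. On the sphere $1-|f|^2=|z|^{2k}$. Taking $p=(0,1)$ and $P=f$, we see that Theorem~\ref{main} requires $m\ge2N'$ already for balls.
\end{Exa}

\begin{Exa}
Let $\Omega\subset\B^N$ be a smooth strongly convex domain that touches the sphere only at $p$, and there to infinite order. The inclusion satisfies \eqref{jet} and \eqref{contact} for every $m$. Thus Theorem~\ref{main} fails for smooth $M$. It also fails for $N=1$, even globally. On the unit disc take $f(\zeta)=(O(\zeta),0)$, where $O$ is the outer function with $\log|O(\xi)|=-e^{-1/|1-\xi|}$ on the circle.
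\end{Exa}

\section{One-dimensional case}

Let $\D$ be the unit disc, $d\lambda$ the normalized arc length on $\pa\D$, and
$$\kappa(\zeta):=\frac{-\zeta}{(1-\zeta)^2}.$$
On $\pa\D$ we have $\kappa(\xi)=|1-\xi|^{-2}\ge1/4$. The proof of \cite[Proposition~3.1]{BZZ06} integrates a boundary inequality against $\kappa^2$. We need a version for higher powers and for functions defined only on an annulus. It is a quantitative relative of the local Hopf lemmas of \cite{HK93,BR93}.

\begin{Pro}\label{one}
Let $U$ be bounded and holomorphic in $\{\sigma_0<|\zeta|<1\}$, with $\Re U\ge0$ almost everywhere on $\pa\D$. Suppose that $U(t)=o((1-t)^{2k-1})$ as $t\to1^-$, where $k\ge1$. Then the Laurent coefficients $c_j$ of $\kappa^kU$ satisfy
$$|c_j+\bar c_{-j}|\le2\,\Re c_0\quad(j\ge1),\qquad \int_{\pa\D}\Re U\,d\lambda\le4^k\,\Re c_0 .$$
\end{Pro}

\begin{proof}
For a finite positive measure $\mu$ on $\pa\D$ put $H_\mu(\zeta):=\int\frac{\xi+\zeta}{\xi-\zeta}d\mu(\xi)$. Say that a function on the annulus {\em has the measure $\mu$} if it equals $H_\mu+A$, where $A$ extends holomorphically across $\pa\D$ and is purely imaginary there. Its Laurent coefficients then satisfy $c_j+\bar c_{-j}=2\int\xi^{-j}d\mu$ for $j\ge0$.

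The function $U$ has the measure $\mu=\Re U\,d\lambda$. Indeed, up to an imaginary constant we can take $A(\zeta)=U^-(\zeta)-\overline{U^-(1/\bar\zeta)}$, where $U^-$ is the negative part of the Laurent series. It suffices to show that $\kappa^kU$ has the measure $\kappa^k\mu$. This follows by induction from the next assertion: if $U=H_\mu+A$ has an absolutely continuous measure $\mu$ and $U(t)=o(1-t)$, then $\kappa U$ has the measure $\kappa\mu$.

Since $\Re A(t)=O(1-t)$, also $\Re H_\mu(t)=O(1-t)$. By Fatou's lemma, $\kappa\mu$ has finite mass $\|\kappa\mu\|$. Hence $\beta:=\int\frac{\xi+1}{\xi-1}d\mu$ converges, and it is purely imaginary. Integrating the identity
$$\kappa(\zeta)\Big(\frac{\xi+\zeta}{\xi-\zeta}-\frac{\xi+1}{\xi-1}\Big)=\kappa(\xi)\Big(\frac{\xi+\zeta}{\xi-\zeta}-\frac{1+\zeta}{1-\zeta}\Big)$$
we obtain
$$\kappa U=H_{\kappa\mu}+A_1,\qquad A_1:=\kappa\,(A+\beta)-\|\kappa\mu\|\frac{1+\zeta}{1-\zeta}.$$
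The function $A_1$ is meromorphic near $\pa\D$ and imaginary on it, and $1$ is its only possible pole. Both $\kappa U$ and $H_{\kappa\mu}$ are $o(1/(1-t))$ along the radius, the latter because $\kappa\mu$ has no atom. So $A_1$ has no pole.
\end{proof}

\section{Analytic discs}\label{discs}

We use the {\sc Bloom-Graham} normal form \cite[\S4.5]{BER99}. The coordinates in \eqref{form} and integers $2\le\mu_1\le\cdots\le\mu_d$ can be chosen so that the following holds. Put
$$\delta_r(z,w):=(rz,r^{\mu_1}w_1,\ldots,r^{\mu_d}w_d).$$
Then $M_r:=\delta_r^{-1}M$ is given by $\Im w=h^r(z,\bar z,\Re w)$, where $h^r$ is real-analytic in $r$ also at $r=0$. Each $h^0_j$ is a weighted homogeneous polynomial of degree $\mu_j$ in $z,\bar z$ and those $u_l=\Re w_l$ with $\mu_l<\mu_j$. The model $M_0$ is minimal at $0$.

From now on $\rho:=\Im w-h$ and $\rho^0:=\Im w-h^0$. For any closed cone $\G_1\subset\G\cup\{0\}$, the set $\{\rho\in\G_1\setminus\{0\}\}$ lies in $W$ near $0$. For $y\in\R^d$ let $y^\flat$ be obtained by replacing the entries with $\mu_j>\mu_1$ by zero. Then
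\begin{equation}\label{flat}
r^{-\mu_1}\rho\circ\delta_r\to(\rho^0)^\flat,\qquad r\to0^+,
\end{equation}
locally uniformly together with all derivatives.

Every $\C^n$-valued polynomial $z(\zeta)$ with $z(1)=0$ is the first component of a unique analytic disc $\phi=(z,w)$ attached to $M_0$ with $\phi(1)=0$. The components $w_1,\ldots,w_d$ are found successively and are polynomials. Put
$$\chi(\zeta):=\overline{z(1/\bar\zeta)},\qquad \nu:=-(\Im w'(1))^\flat=2\int_{\pa\D}h^0(z,\bar z)^\flat\,\kappa\,d\lambda .$$
Thus $\chi=\bar z$ on $\pa\D$, and $\nu$ is the inner normal derivative of $(\rho^0\circ\phi)^\flat$ at $1$.

\begin{Lem}\label{base}
The polynomial $z$ can be chosen such that
\begin{enumerate}
\item[(i)] either $\nu\in\G$, or $d=1$ and $\nu\in-\G$;
\item[(ii)] for every $\zeta_0$ with $0<|\zeta_0|<1$, the differential at $z$ of the map $z\mapsto(\phi(\zeta_0),\chi(\zeta_0))\in\C^N\times\C^n$ is surjective on the space of all polynomials vanishing at $1$.
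\end{enumerate}
\end{Lem}

\begin{proof}
The matrix $h^0_u$ is strictly lower triangular. Hence there is a real unipotent triangular matrix function $G$ on $\pa\D$, with $G(1)=I$, such that $Q:=G(I-ih^0_u\circ\phi)$ extends holomorphically to $\D$. The extension is unipotent and thus invertible. Put $Y:=G\,h^0_z\circ\phi$. The disc has {\em defect zero} if $cY$ extends holomorphically to $\D$ for no real row $c\ne0$. In other words, the negative Fourier parts of the rows of $Y$ are independent over $\R$.

By {\sc Tumanov}'s theorem (\cite{T88}, \cite[Ch.~VIII]{BER99}), a generic manifold minimal at $0$ has attached discs of class $C^{1,\alpha}$ through $0$ with defect zero. The condition is open, so $M_0$ has polynomial discs of defect zero. The Fourier coefficients of $Y$ depend polynomially on the coefficients of $z$ and their conjugates. Therefore defect zero holds on a dense open set of polynomials of any large degree.

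For $z=v(\zeta-1)$ with $L_p(v,v)\ne0$ we have $\nu=2L_p(v,v)$. If $d=1$, the derivative of $\nu$ in the direction $(1-\zeta)^2\zeta^jv$ is $-4\Re\int\xi^{j+1}Yv\,d\lambda$. At a disc of defect zero these derivatives do not all vanish. In either case we find a disc of defect zero satisfying (i). Replace it by $\phi(\zeta^2)$. This doubles $\nu$, preserves defect zero, and makes $Y$ an even function.

We show that (ii) now holds. Let $\dot z$ be a variation of $z$. Linearizing the equation of $M_0$ gives $\Im(Q\dot w)=2\Re(Y\dot z)$ on $\pa\D$, and $\dot w(1)=0$. Thus
$$-iQ(\zeta_0)\dot w(\zeta_0)=2\int K\,\Re(Y\dot z)\,d\lambda,\qquad K(\xi):=\frac{2\xi(\zeta_0-1)}{(\xi-\zeta_0)(\xi-1)}.$$
Suppose that the variations with $\dot z(\zeta_0)=0$ do not give all values of $\dot w(\zeta_0)$. Then, for some row $c\in\C^d\setminus\{0\}$, we have $\int\Re(cK)\Re(Y\dot z)\,d\lambda=0$ for all of them. Using also $i\dot z$, we get $\int\Re(cK)Y\dot z\,d\lambda=0$. Take $\dot z=(\xi-1)(\xi-\zeta_0)\xi^jv$, $j\ge0$, and put $c':=(\zeta_0-1)c$. We find that
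$$\Big(c'-\bar c'\,\frac{\xi-\zeta_0}{1-\bar\zeta_0\xi}\Big)Y$$
extends holomorphically to $\D$. So does its product with $1-\bar\zeta_0\xi$, which is $(c''-\xi\bar c'')Y$ with $c'':=c'+\zeta_0\bar c'\ne0$. Separating the even and odd parts, we see that both $c''Y$ and $\bar c''Y$ extend holomorphically. This contradicts defect zero.

Hence $\dot z\mapsto(\dot z(\zeta_0),\dot w(\zeta_0))$ is onto $\C^N$. Finally, the variations $v(\zeta^j-1)/(\bar\zeta_0^{-j}-1)$ tend to $0$ in $C^2(\overline\D)$ as $j\to\infty$, while $\dot\chi(\zeta_0)=\bar v$. So the image of the differential in (ii), being closed, contains $\{0\}\times\C^n$.
\end{proof}

We fix this disc $\phi$ and choose a number $\sigma\in(0,1)$. If $\nu\in-\G$, let $\sigma:=1/2$. If $\nu\in\G$, take a closed convex cone $\G_1\subset\G\cup\{0\}$ with $\nu$ in its interior. Take $\eps_1>0$ so small that $(\rho^0\circ\phi)^\flat/(1-|\zeta|)$ stays in a compact subset of the interior of $\G_1$ on
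$$\omega:=\{\zeta\in\D:|\zeta-1|<\eps_1\},$$
and choose $\sigma\in\omega$.

By compactness there is $J\ge\deg z$ such that variations of degree at most $J$ suffice in (ii) for all $|\zeta_0|=\sigma$. For $a=(a_1,\ldots,a_J)\in(\C^n)^J$ put
$$z_a(\zeta):=\sum a_j(\zeta^j-1),\qquad\chi_a(\zeta):=\sum\bar a_j(\zeta^{-j}-1),$$
and let $a^0$ correspond to $\phi$. The linearization of Bishop's equation at $\phi$ is triangular and invertible. So the implicit function theorem in $C^{1,1/2}$ gives discs $\phi_{r,a}=(z_a,w_{r,a})$ attached to $M_r$, with $\phi_{r,a}(1)=0$, that depend real-analytically on $(r,a)$ near $(0,a^0)$. For $r>0$,
$$\Phi_{r,a}:=\delta_r\circ\phi_{r,a}$$
is a disc of size $O(r)$ attached to $M$. Surjectivity in (ii) persists uniformly under small perturbations, and we obtain:

\begin{Cor}\label{move}
There are $c_1,\eps,r_0>0$ with the following property. Let $0<r<r_0$, $|a-a^0|\le\eps$, $|\zeta|=\sigma$ and $0<\eta\le\eps$. Then for every $\chi$ with $|\chi-r\chi_a(\zeta)|\le c_1\eta r$ there is $a'$ such that
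$$|a'-a|\le\eta,\qquad\Phi_{r,a'}(\zeta)=\Phi_{r,a}(\zeta),\qquad r\chi_{a'}(\zeta)=\chi .$$
\end{Cor}

The point $\Phi_{r,a}(\sigma)$ extends holomorphically to small complex $r$, and it equals $\delta_{|r|}\big(\delta_{r/|r|}\phi_{r,a}(\sigma)\big)$. Suppose that $\nu\in\G$. By \eqref{flat}, after decreasing $\eps$ and $r_0$, there is $\theta>0$ such that
\begin{equation}\label{sector}
\Phi_{r,a}(\sigma)\in W\qquad\text{for } 0<|r|<r_0,\ |\arg r|<\theta,\ |a-a^0|\le\eps .
\end{equation}
In this case fix an integer $\gamma>\pi/(2\theta)$. If $\nu\in-\G$, put $\gamma:=1$. All these choices depend only on $M$ and $W$.

\section{Rigidity relative to a given map}

Here we prove Theorem~\ref{model} with $C_0:=2J(\gamma+2)$. We keep its notation and write $\ell=\ell(F)$.

By {\sc Diederich-Forn\ae ss-Wold} \cite{DFW14}, a biholomorphic map of a neighborhood of $\overline D$ sends $\overline D$ into a closed ball so that only $F(0)$ goes to the sphere. In these coordinates $\pa D$ is strongly convex near $F(0)$. Choose $\rho'$ negative on $D$. Then there is $c>0$ such that
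\begin{equation}\label{support}
\Re\big(\rho'_{Z'}(X,\bar X)\,(X-Z')\big)\ge c|X-Z'|^2
\end{equation}
for all $X\in\pa D$ near $F(0)$ and all $Z'\in\overline D$. This follows from Taylor's formula for $Z'$ near $F(0)$, and from compactness for the other $Z'$. By convexity, \eqref{support} holds for all $Z'$ in the convex hull $\mathcal K$ of $\overline D$.

Our discs need not lie in $W$, so we first define $f$ along them.

\begin{Lem}\label{along}
If $\nu\in-\G$, then $f$ extends holomorphically to a neighborhood of $0$. If $\nu\in\G$, there is a map $\hat f$ on the union of the discs $\Phi=\Phi_{r,a}$, with $r$ small and $a$ near $a^0$, such that each $\hat f\circ\Phi$ is a holomorphic map $\D\to\mathcal K$ equal to $f\circ\Phi$ on $\omega$.
\end{Lem}

\begin{proof}
Let $e=\pm\nu\in\G$, and put $f_t(z,w):=f(z,w+ite)$ for small $t>0$. These are continuous CR maps on a fixed neighborhood of $0$ in $M$.

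Suppose $\nu\in-\G$. Then there are arbitrarily small discs attached to the hypersurface $M$ that point transversally at $0$ into the side opposite to $W$. Hence continuous CR functions extend to a fixed one-sided neighborhood on that side \cite{T88}. So all $f_t$ extend to a fixed ball about $0$, and $f$ extends as well.

Suppose $\nu\in\G$. By the {\sc Baouendi-Treves} theorem \cite[\S2.4]{BER99}, there are polynomial maps $\Pi_j$ with $|\Pi_j-f_{1/j}|\le1/j$ on a fixed neighborhood of $0$ in $M$. Each $\Pi_j\circ\Phi$ maps $\overline\D$ into the closed $1/j$-neighborhood of $\mathcal K$. Let $\hat f$ be the pointwise limit of $\Pi_j$ along a nonprincipal ultrafilter. By Montel's theorem, $\hat f\circ\Phi$ is holomorphic.

By \eqref{flat} and the choice of $\omega$, we have $\rho\circ\Phi\in\G_1$ on $\overline\omega$. Hence the maps $(\Pi_j-f_{1/j})\circ\Phi$ are holomorphic and uniformly bounded on $\omega$. They tend to zero uniformly on the arc $\overline\omega\cap\pa\D$, and therefore they tend to zero on $\omega$.
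\end{proof}

In the first case we let $\hat f$ be the extension of $f$. It sends $M$ into $\overline D$, and $\hat f-F=o(|Z|^{C_0\ell})$ holds without restriction on the approach.

\begin{proof}[Proof of Theorem~\ref{model}]
Below $r>0$ is small, and the constants $c,C$ do not depend on $r$, $a$, $\eta$. Put $g:=F-\hat f$ and
$$u(Z,\chi):=b(Z,\chi)\,g(Z)=\sum_\alpha u_\alpha(Z)\chi^\alpha,\qquad \|u(Z)\|:=\max_{|\beta|\le\ell}|u_\beta(Z)| .$$
By \eqref{dominate},
\begin{equation}\label{cauchy}
|u_\alpha(Z)|\le C^{|\alpha|+1}\|u(Z)\|\qquad\text{for all }\alpha .
\end{equation}
Set
$$U_a(\zeta):=u\big(\Phi_{r,a}(\zeta),r\chi_a(\zeta)\big),\qquad S(a):=\max_{|\zeta|=\sigma}\|u(\Phi_{r,a}(\zeta))\| ,$$
and let $s:=(\gamma+1)\ell+1$ and $k:=Js$. Note that $2k\le C_0\ell$.

{\em Step 1: an estimate on one disc.} The function $U_a$ is bounded and holomorphic for $\sigma/4<|\zeta|<1$. On $\pa\D$ we have $r\chi_a=\overline{rz_a}$. So \eqref{b} and \eqref{support} give
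\begin{equation}\label{positive}
\Re U_a\ge c|g\circ\Phi_{r,a}|^2\qquad\text{a.e.\ on }\pa\D .
\end{equation}
If $\nu\in\G$, the curve $\Phi_{r,a}(t)$ tends to $0$ in a proper cone of $W$ as $t\to1^-$. Thus in both cases of Lemma~\ref{along} we have $U_a(t)=o((1-t)^{2k-1})$, and Proposition~\ref{one} applies. Let $c_j$ be the Laurent coefficients of $\kappa^kU_a$.

At $\zeta=0$, the function $\kappa^k$ has a zero of order $Js$, and $\chi_a$ has a pole of order at most $J$. So the terms of $\kappa^kU_a$ with $|\alpha|<s$ are holomorphic in $\D$ and vanish at $0$. They do not contribute to $c_j$ for $j\le0$. By \eqref{cauchy} and the maximum principle, the sum of the other terms is at most $Cr^sS(a)$ on $|\zeta|=\sigma/2$. Hence
$$|c_{-j}|\le Cr^sS(a)(\sigma/2)^j,\qquad j\ge0 .$$
Proposition~\ref{one} now gives $|c_j|\le Cr^sS(a)$ for $j\ge1$. Summing the Laurent series, and using \eqref{positive} with the second inequality of the proposition, we obtain
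\begin{equation}\label{single}
\max_{|\zeta|=\sigma}|U_a|\le Cr^sS(a),\qquad\int_{\pa\D}|g\circ\Phi_{r,a}|^2d\lambda\le Cr^sS(a).
\end{equation}

{\em Step 2: comparison with the neighboring discs.} Let $|\zeta|=\sigma$, $Z:=\Phi_{r,a}(\zeta)$ and $\chi^0:=r\chi_a(\zeta)$. Put $S_\eta(a):=\sup_{|a'-a|\le\eta}S(a')$. By Corollary~\ref{move} and \eqref{single}, we have $|u(Z,\chi)|\le Cr^sS_\eta(a)$ whenever $|\chi-\chi^0|\le c_1\eta r$. The Cauchy estimates give
$$|\pa_\chi^\beta u(Z,\chi^0)|\le C(\eta r)^{-\ell}r^sS_\eta(a),\qquad|\beta|\le\ell .$$
On the other hand, $\chi^0=O(r)$, so \eqref{cauchy} gives
$$\pa_\chi^\beta u(Z,\chi^0)/\beta!=u_\beta(Z)+O(r)\|u(Z)\| .$$
Therefore $S(a)\le C\eta^{-\ell}r^{s-\ell}S_\eta(a)$. With $\eta:=r^\gamma$ this reads
$$S(a)\le Cr\,S_\eta(a)\le\tfrac12S_\eta(a).$$
If $|a-a^0|\le\eps/2$, we can iterate this inequality $\lfloor\eps/(2\eta)\rfloor$ times. Since $S$ is uniformly bounded, we get $S(a)\le C\exp(-cr^{-\gamma})$. By \eqref{single},
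\begin{equation}\label{decay}
|g(\Phi_{r,a}(\sigma))|\le C\exp(-cr^{-\gamma}),\qquad|a-a^0|\le\eps/2 .
\end{equation}

{\em Step 3: the decay is too fast.} Consider $r\mapsto(F-f)(\Phi_{r,a}(\sigma))$. For $r>0$ it equals $g(\Phi_{r,a}(\sigma))$ by Lemma~\ref{along}. If $\nu\in-\G$, it is holomorphic near $r=0$, so it vanishes by \eqref{decay}. If $\nu\in\G$, it is bounded and holomorphic for small $r$ in the sector \eqref{sector}. In the variable $r^{-\pi/(2\theta)}$ it is then bounded in a right half-plane and decays along the real axis faster than any exponential. So it vanishes in this case too.

For fixed small $r>0$, the points $\Phi_{r,a}(\sigma)$ cover an open subset of $\C^N$, by Lemma~\ref{base}(ii). Hence $f\equiv F$.
\end{proof}

\section{Coefficients of formal maps}

To apply Theorem~\ref{model} we must find $F$, and we must control $\ell(F)$. For this we study formal maps over a larger field.

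Let $R$ be an ordered field containing $\R$, let $K:=R[i]$, and let $B\subset K$ be a subring containing $\C$. Call a formal power series over a field containing $B$ {\em tame} if its coefficients lie in a finitely generated $B$-algebra. Tameness is preserved by ring operations, differentiation, composition and the formal implicit function theorem.

\begin{Pro}\label{tame}
Let $\rho'\in B[[Z',\Xi']]$ satisfy $\bar\rho'(\Xi',Z')=\rho'(Z',\Xi')$, and let the Hermitian matrix $\rho'_{Z'\Xi'}(0)$ be positive definite. Suppose that $P\in K[[Z]]^{N'}$, $P(0)=0$, and $\rho'(P(Z),\bar P(\Xi))=0$ on $\M$. Then $P$ is tame.
\end{Pro}

The proof follows the plan by which {\sc Lamel} and {\sc Mir} \cite{LM17} prove convergence of formal maps over $\C$. The reflection equations in its first step go back to \cite{Fo89}.

Let $y(t)=(y_1(t),y_2(t),\ldots)$ be a finite tuple of formal series without constant terms that solves a system $E_i(t,Y)=0$. We say that the system {\em controls} $y_1$ if the row $(1,0,\ldots,0)$ lies in the span of the gradients $\pa_YE_i(t,y(t))$ over the field of fractions. Equivalently, every vector killed by these gradients has first entry zero.

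\begin{Lem}\label{control}
If a system of tame equations over $K$ controls $y_1$, then $y_1$ is tame.
\end{Lem}

\begin{proof}
Replace $t$ by $st$, where $s$ is a single variable, and regard all series as series in $s$ over the field $K(t)$. The hypotheses are preserved. It suffices to prove that $y_1(st)$ is tame over this field. Indeed, any finitely generated $B$-subalgebra of $K(t)$ lies in some $A[t,1/\delta]$, where $A\subset K$ is finitely generated over $B$ and $\delta\in A[t]$ has leading coefficient $1$ for a monomial order. Division by $\delta$ shows that $K[t]\cap A[t,1/\delta]=A[t]$.

So we consider one variable $s$. Write $y=\Psi(s,v(s))$, where $\Psi$ is tame, $v=(v_1,\ldots,v_e)$ has no constant term, and $e$ is as small as possible. We claim that $G(s,v(s))\ne0$ for every tame $G(s,V)\ne0$.

Suppose not. Replacing $G$ by a derivative and renumbering, we may assume that $G(s,v)=0$ and that $G_{V_1}(s,v)$ has finite order $l$. Let $v^0$ be the Taylor polynomial of $v$ of degree $2l+1$. Substitute
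$$V_1=v_1^0+s^{l+1}\tilde V_1,\qquad V_j=v_j^0+s^{2l+1}\tilde V_j\quad(j>1).$$
Then $v$ corresponds to a tuple $\tilde v$ without constant term. By Taylor's formula, $s^{-2l-1}G$ becomes a tame power series in $(s,\tilde V)$. It vanishes at the origin, and its $\tilde V_1$-derivative there is nonzero. The implicit function theorem expresses $\tilde v_1$ as a tame series in $s,\tilde v_2,\ldots,\tilde v_e$. This contradicts the choice of $e$.

By the claim, $E_i(s,\Psi(s,V))\equiv0$. So the vectors $\Psi_{V_j}(s,v)$ are killed by the gradients, and their first entries vanish. By the claim again, $\Psi_1$ does not depend on $V$. Thus $y_1=\Psi_1(s,0)$ is tame.
\end{proof}

Call a series in $x$ and further variables {\em $x$-tame} if the coefficient of each monomial $x^\alpha$ is tame. This class is closed under ring operations, differentiation and substitution into tame series.

\begin{Lem}\label{partial}
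If a system of $x$-tame equations $E_i(x,t,Y)=0$ controls the component $y_1$ of a solution $y(x,t)$, then $y_1$ is $x$-tame.
\end{Lem}

\begin{proof}
There is $\delta\ne0$ in $K[[x,t]]$ such that $(\delta,0,\ldots,0)$ is a combination of the gradients with coefficients in $K[[x,t]]$. Let $l$ be the order of $\delta$ in $x$. Fix $L\ge l$ and write $y=\sum y^\alpha(t)x^\alpha$. The congruences $E_i\equiv0$ modulo $(x)^{L+1}$ form a tame system for the series $y^\alpha-y^\alpha(0)$, $|\alpha|\le L$.

Let $(\eta^\alpha)$ be killed by the gradients of this system, and put $\eta:=\sum\eta^\alpha x^\alpha$. Then $\pa_YE_i(x,t,y)\,\eta\equiv0$, and hence $\delta\eta_1\equiv0$, modulo $(x)^{L+1}$. So $\eta_1^\alpha=0$ for $|\alpha|\le L-l$. By Lemma~\ref{control}, $y_1^\alpha$ is tame for these $\alpha$. Since $L$ is arbitrary, the lemma follows.
\end{proof}

We shall use the following remark twice.

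\medskip
$(*)$ {\em If $\Lambda(x,y)=\sum\Lambda_\alpha(x)y^\alpha$ is a matrix of formal series, then the rows of all $\pa_y^\alpha\Lambda(x,y)$ and the rows of all $\Lambda_\alpha(x)$ span the same space over the field of fractions.}
\medskip

Indeed, a vector over $K[[x]]$ killed by all $\Lambda_\alpha$ is killed by all $\pa_y^\alpha\Lambda$. So the first space lies in the second. Setting $y=0$ shows that its dimension is not smaller.

\begin{proof}[Proof of Proposition~\ref{tame}]
{\em Step 1.} We construct a tame $N'$-tuple $\Theta(z,\Xi,X,Z')$ and a tuple $H(\Xi)$ of formal series, $H(0)=0$, such that on $\M$
\begin{equation}\label{reflect}
\Theta(z,\Xi,H(\Xi),P(Z))=0,\qquad\det\Theta_{Z'}(z,\Xi,H(\Xi),P(Z))\ne0 .
\end{equation}
Define $b$ by \eqref{b} with $P$ in place of $F$. Let $v_1,\ldots,v_e\in K[[Z]]^{N'}$ be a basis of the common kernel of the rows $b_\alpha(Z)$ over the field of fractions. In the coordinates $(Z,\chi)$ on $\M$, the series $Z'=P(Z)$ solves all the equations
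\begin{equation}\label{first}
\pa_\chi^\alpha\big[\rho'\big(Z',\bar P(\chi,\bar q(\chi,Z))\big)\big]=0 .
\end{equation}
Their $Z'$-gradients are $\pa_\chi^\alpha b$. By $(*)$ we can select $N'-e$ of them whose common kernel is spanned by the $v_j$. Conjugating the identities $b\,v_j=0$ shows that $P(Z)$ also solves
\begin{equation}\label{second}
\rho'_{\Xi'}(Z',\bar P(\Xi))\,\bar v_j(\Xi)=0,\qquad j=1,\ldots,e .
\end{equation}
Let $H$ list $\bar P$, sufficiently many of its derivatives, and the $\bar v_j$, each with its constant term removed. The selected equations \eqref{first} and the equations \eqref{second} then have the form $\Theta=0$ with $\Theta$ tame.

For \eqref{reflect} it remains to see that the Gram matrix of the $v_j$ with respect to $\rho'_{Z'\Xi'}(P,\bar P)$ is invertible. Parametrize $\M$ by the real coordinates $x$ of $M$. Then conjugation of coefficients in $K[[x]]$ interchanges $v_j(Z)$ and $\bar v_j(\Xi)$. Order the fraction field of $R[[x]]$ by the sign of the lowest term in the degree-lexicographic order. The leading principal minors of $\rho'_{Z'\Xi'}(P,\bar P)$ have positive constant terms, so this Hermitian matrix is positive definite. Hence so is the Gram matrix.

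{\em Step 2.} Define the Segre chains starting at a variable point $Z_0:=x\in\C^N$ by
$$\Xi_k:=(\chi_k,\bar q(\chi_k,Z_{k-1})),\qquad Z_k:=(z_k,q(z_k,\Xi_k)),$$
where $t=(\chi_1,z_1,\chi_2,z_2,\ldots)$ are free variables, and let $z_0$ be the $z$-component of $x$. The maps sending $(x,t)$ to $(Z_{k-1},\Xi_k)$ and to $(Z_k,\Xi_k)$ are submersions onto $\M$ at $0$.

We show by induction that $P(Z_k)$ is $x$-tame. For $k=0$ this is trivial. Assume it for $k-1$. Since $Z_{k-1}$ is a submersion with complex coefficients, all $(\pa^\alpha P)(Z_{k-1})$ are $x$-tame as well. Therefore
\begin{align*}
\pa_z^\alpha\big[\Theta\big(z,\Xi_k,X,P(z,q(z,\Xi_k))\big)\big]\big|_{z=z_{k-1}}&=0\quad\text{for all }\alpha,\\
\Theta(z_k,\Xi_k,X,Z')&=0
\end{align*}
is an $x$-tame system in the unknowns $(X,Z')$. By \eqref{reflect}, it has the solution $(H(\Xi_k),P(Z_k))$.

Put $\Lambda(z,\Xi):=\Theta_X\big(z,\Xi,H(\Xi),P(z,q(z,\Xi))\big)$. A vector $(\eta,\eta')$ killed by the gradients of the system satisfies
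$$\pa_z^\alpha\Lambda(z_{k-1},\Xi_k)\,\eta=0\ \text{ for all }\alpha,\qquad\Lambda(z_k,\Xi_k)\,\eta+\Theta_{Z'}\,\eta'=0 .$$
By $(*)$, the first relations imply $\Lambda_\alpha(\Xi_k)\eta=0$ for all $\alpha$, and then $\Lambda(z_k,\Xi_k)\eta=0$. So $\eta'=0$ by \eqref{reflect}. Thus the system controls $P(Z_k)$, and Lemma~\ref{partial} completes the induction.

{\em Step 3.} Since $M$ is minimal, $v(t):=Z_k(0,t)$ has generic rank $N$ for $k$ large \cite[\S10.5]{BER99}. By Step~2, the coefficients of $P\circ v$ lie in a finitely generated $B$-algebra $A\subset K$. Let $\pi\colon K\to\C$ be any $\C$-linear functional vanishing on $A$, applied to series coefficientwise. Then $(\pi P)\circ v=0$, so $\pi P=0$. Hence the coefficients of $P$ lie in $A$.
\end{proof}

\section{Proofs of Theorems~\ref{main}, \ref{corner} and the corollaries}

We use ultraproducts, in the way introduced into approximation theory in \cite{BDLD79}. We also use two known results. By \cite{LM17}, a formal holomorphic map from a minimal real-analytic generic submanifold into a strongly pseudoconvex real-analytic hypersurface converges. By {\sc Frisch} \cite{Fr67}, the ring of real-analytic functions on a compact real-analytic manifold is Noetherian.

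\begin{proof}[Proof of Theorem~\ref{main}]
Let $\rho'$ be a real-analytic strictly plurisubharmonic defining function near $\pa D$. Let $\mathcal A$ be the ring of real-valued real-analytic functions on $\pa D$.

Suppose that no $m$ works. Then for each $j$ there are $P_j$ and maps $f_j,\tilde f_j$, possibly equal, which satisfy \eqref{jet} and \eqref{contact} with $m=j$ and $P=P_j$, but which are not both restrictions of one holomorphic germ sending $M$ into $\pa D$. Put $p_j':=P_j(0)\in\pa D$.

Fix a nonprincipal ultrafilter on the indices $j$; ``almost all'' refers to it. Let $R$ be the corresponding ultrapower of $\R$, and $K:=R[i]$. Evaluation at the points $p'_j$ gives a homomorphism $\mathcal A\to R$. Let $B\subset K$ be the $\C$-algebra generated by its image.

The Taylor series of $\rho'$ at the points $p'_j$ define a series $\rho^*\in B[[Z',\Xi']]$. The maps $P_j-p'_j$ define $P^*\in K[[Z]]^{N'}$. By \eqref{contact}, each fixed Taylor coefficient of $\rho'(P_j,\bar P_j)$ on $\M$ vanishes for large $j$. Hence $\rho^*(P^*,\bar P^*)=0$ on $\M$. By Proposition~\ref{tame}, $P^*$ is tame. So the real and imaginary parts of its coefficients lie in the image $A$ of a homomorphism
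$$\pi\colon\mathcal A[X_1,\ldots,X_e]\to R$$
extending the one above.

Represent $\pi(X)$ by a sequence $x_j\in\R^e$. The kernel of $\pi$ is finitely generated, so evaluation at $(p'_j,x_j)$ kills it for almost all $j$. For these $j$ we get homomorphisms $\pi_j\colon A[i]\to\C$ that commute with conjugation. Every $a\in A[i]$ is represented by the sequence $\pi_j(a)$. Moreover, $\pi_j\rho^*$ is the Taylor series of $\rho'$ at $p'_j$. Therefore
$$F_j:=p'_j+\pi_jP^*$$
is a formal map sending $M$ into $\pa D$. It converges by \cite{LM17}.

Form the rows $b_\alpha$ of \eqref{b} from $\rho^*$ and $P^*$. Since $A[i][[Z]]$ is Noetherian, there is $\ell\ge1$ such that those with $|\alpha|\le\ell$ generate all of them. Applying $\pi_j$ gives $\ell(F_j)\le\ell$. For almost all $j$ we have $j\ge C_0\ell$, and the finitely many Taylor coefficients of $F_j$ of order at most $C_0\ell$ equal those of $P_j$. For such $j$, Theorem~\ref{model} gives $f_j\equiv F_j\equiv\tilde f_j$. This is a contradiction.
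\end{proof}

\begin{proof}[Proof of Theorem~\ref{corner}]
If $P(p)=p'$ is prescribed, the preceding proof works with $\mathcal A=\R$, and it uses real-analyticity of $\pa D$ only near $p'$. For small $U'$, each set $U'\cap\{\rho'_i<0\}$ lies in a smoothly bounded strongly pseudoconvex domain $D_i$ whose boundary near $p'$ is $\{\rho'_i=0\}$. Apply this version of Theorem~\ref{main} to every $D_i$ and take the largest $m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{balls}]
Let $m_0$ be the integer given by Theorem~\ref{main} for the two balls. Put $E:=|f|^2-1+(1-|Z|^2)T$. Let $Z\to p$ in a proper cone, and put $\delta:=|Z-p|$. On a ball of radius $c\delta$ about $Z$ we have $E=O(\delta^m)$. The polarization of $E$ is holomorphic and bounded on the product of this ball and its conjugate. By the two-constants theorem it is $O(\delta^{\vartheta m})$ on a ball of comparable radius about $(Z,\bar Z)$, where $\vartheta\in(0,1)$ depends only on $N$.

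Choose $m$ with $\vartheta m\ge2m_0+2$. Then the derivatives of $E$ up to order $2m_0+2$ are bounded in every proper cone. Hence so are the functions $|\pa^\alpha f|^2=\pa^\alpha\bar\pa^\alpha|f|^2$ for $|\alpha|\le m_0+1$. By Taylor's formula, \eqref{jet} holds with $m_0$ in place of $m$ for some $P$. The polynomial $|P|^2-1+(1-|Z|^2)T$ is $o(\delta^{m_0})$ in an open cone, and hence in a full neighborhood of $p$. This gives \eqref{contact}.

By Theorem~\ref{main}, $f$ is a nonconstant holomorphic germ sending the sphere into the sphere. Every such germ extends to a rational proper map of the balls, by {\sc Alexander} \cite{A74} and {\sc Forstneri\v c} \cite{Fo89}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{global}]
A compact real-analytic hypersurface in $\C^N$ contains no complex curve \cite{DF78}. So $\pa\Omega$ is minimal at every point. Consider the set of points where the smooth function $\rho'\circ f$ on $\pa\Omega$ vanishes to infinite order. It is closed and nonempty. At each of its points Theorem~\ref{main} applies, with $P$ a Taylor polynomial of $f$. So $f$ extends holomorphically there, and the set is open. It is therefore all of $\pa\Omega$.
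\end{proof}

\begin{thebibliography}{LQWZ26}

\bibitem[A74]{A74} H.~Alexander, Holomorphic mappings from the ball and polydisc, {\em Math. Ann.} {\bf 209} (1974).

\bibitem[BER99]{BER99} M.S.~Baouendi, P.~Ebenfelt, L.P.~Rothschild, {\em Real Submanifolds in Complex Space and Their Mappings}, Princeton Univ. Press, 1999.

\bibitem[BR93]{BR93} M.S.~Baouendi, L.P.~Rothschild, A local Hopf lemma and unique continuation for harmonic functions, {\em Internat. Math. Res. Notices} (1993).

\bibitem[BZZ06]{BZZ06} L.~Baracco, D.~Zaitsev, G.~Zampieri, A Burns-Krantz type theorem for domains with corners, {\em Math. Ann.} {\bf 336} (2006).

\bibitem[BDLD79]{BDLD79} J.~Becker, J.~Denef, L.~Lipshitz, L.~van den Dries, Ultraproducts and approximation in local rings I, {\em Invent. Math.} {\bf 51} (1979).

\bibitem[BoK06]{BoK06} V.~Bolotnikov, A.~Kheifets, A higher order analogue of the Carath\'eodory-Julia theorem, {\em J. Funct. Anal.} {\bf 237} (2006).

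\bibitem[BrZ08]{BrZ08} F.~Bracci, D.~Zaitsev, Boundary jets of holomorphic maps between strongly pseudoconvex domains, {\em J. Funct. Anal.} {\bf 254} (2008).

\bibitem[BK94]{BK94} D.M.~Burns, S.G.~Krantz, Rigidity of holomorphic mappings and a new Schwarz lemma at the boundary, {\em J. Amer. Math. Soc.} {\bf 7} (1994).

\bibitem[CS90]{CS90} J.A.~Cima, T.J.~Suffridge, Boundary behavior of rational proper maps, {\em Duke Math. J.} {\bf 60} (1990).

\bibitem[DF78]{DF78} K.~Diederich, J.E.~Forn\ae ss, Pseudoconvex domains with real-analytic boundary, {\em Ann. of Math.} {\bf 107} (1978).

\bibitem[DFW14]{DFW14} K.~Diederich, J.E.~Forn\ae ss, E.F.~Wold, Exposing points on the boundary of a strictly pseudoconvex or a locally convexifiable domain of finite 1-type, {\em J. Geom. Anal.} {\bf 24} (2014).

\bibitem[Fo89]{Fo89} F.~Forstneri\v c, Extending proper holomorphic mappings of positive codimension, {\em Invent. Math.} {\bf 95} (1989).

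\bibitem[Fr67]{Fr67} J.~Frisch, Points de platitude d'un morphisme d'espaces analytiques complexes, {\em Invent. Math.} {\bf 4} (1967).

\bibitem[H95]{H95} X.~Huang, A boundary rigidity problem for holomorphic mappings on some weakly pseudoconvex domains, {\em Canad. J. Math.} {\bf 47} (1995).

\bibitem[HK93]{HK93} X.~Huang, S.G.~Krantz, A unique continuation problem for holomorphic mappings, {\em Comm. Partial Differential Equations} {\bf 18} (1993).

\bibitem[LM17]{LM17} B.~Lamel, N.~Mir, Convergence of formal CR mappings into strongly pseudoconvex Cauchy-Riemann manifolds, {\em Invent. Math.} {\bf 210} (2017).

\bibitem[LQWZ26]{LQWZ26} C.~Lou, J.~Qiao, H.~Wang, Y.~Zhong, Boundary rigidity and the Burns-Krantz conjecture, arXiv:2612.49563.

\bibitem[MZ21]{MZ21} N.~Mir, D.~Zaitsev, Unique jet determination and extension of germs of CR maps into spheres, {\em Trans. Amer. Math. Soc.} {\bf 374} (2021).

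\bibitem[T88]{T88} A.E.~Tumanov, Extension of CR-functions into a wedge from a manifold of finite type, {\em Mat. Sb.} {\bf 136} (1988).

\bibitem[Zi22]{Zi22} A.~Zimmer, Two boundary rigidity results for holomorphic maps, {\em Amer. J. Math.} {\bf 144} (2022).

\end{thebibliography}

\end{document}
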